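\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\title[A short proof of Enriques' characterization]{A short proof of Enriques' characterization of Abelian surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baudin and Martin showed that $h^1(X,\cO_X)$ and the first few plurigenera detect whether a surface $X$ is birational to an Abelian or (quasi-)bielliptic surface with trivial canonical bundle. We give a short proof, in every positive characteristic and with the same sharp bounds, from the classical theory of surfaces and elliptic curves.
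\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Enriques \cite{Enr} showed that complex Abelian surfaces can be recognized, up to birational equivalence, from their irregularity and their first few plurigenera. By Chen--Hacon \cite{CH}, the conditions $h^1(X,\cO_X)=\dim X$ and $p_1(X)=p_2(X)=1$ characterize complex Abelian varieties in any dimension.

For surfaces in characteristic $p\geq 5$, Ferrari \cite{Fer} proved a version that assumes $p_1(X)=p_4(X)=1$. Baudin--Martin \cite[Theorem 1.1]{BaM} then found the optimal statement for every $p$. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Baudin--Martin]\label{thm: main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and set
\[
N=\begin{cases}
2 & \text{if } p\geq 7,\\
3 & \text{if } p=5,\\
4 & \text{if } p\leq 3.
\end{cases}
\]
For a smooth projective surface $X$ over $k$, the following are equivalent:
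\begin{enumerate}
\item $X$ is birational to an Abelian or (quasi-)bielliptic surface $S$ with $\omega_S\cong\cO_S$;
\item $h^1(X,\cO_X)=2$ and $p_1(X)=\dots=p_N(X)=1$.
\end{enumerate}
\end{theorem}

When $p\geq 5$, the surface $S$ is necessarily Abelian. The variant for the first Betti number \cite[Proposition 1.3]{BaM} comes out along the way:

\begin{proposition}[Baudin--Martin]\label{prop: betti}
The smooth projective surfaces over $k$ with $b_1=4$ and $p_1=p_2=1$ are exactly those birational to an Abelian surface.
\end{proposition}

The proof of Theorem \ref{thm: main} in \cite{BaM} rests on Ekedahl's bound for $p_2$ of surfaces of general type \cite{Eke}, on two theorems of Liu--Lorenzini--Raynaud comparing a fibration with its Jacobian \cite{LLR}, on several results of Katsura--Ueno on multiple fibers \cite{KU}, and on Ferrari's case analysis for $p\geq 5$. It then goes through four types of wild fibrations for each of $p=2,3$. We use none of these results.

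As in \cite{Fer,BaM}, a counterexample would carry a genus $1$ fibration over a curve $B$ of genus at most $1$. To obtain it, we exclude general type by a count of Betti numbers. Two observations then shorten the rest of the argument.

\begin{itemize}
\item If $g(B)=1$, there is exactly one multiple fiber, and we remove it. On a once-punctured curve every unit is constant. For $p\geq5$, this fact and the Hasse invariant show that the Jacobian is a product, so its behavior at the multiple fiber never has to be examined.
\item If $g(B)=0$, the list of wild fibers can be replaced by one inequality. For a wild fiber of multiplicity $m$ with coefficient $a$ in the canonical divisor, it gives $a/m\geq 1-3/p$, which accounts for the values of $N$ when $p\geq 5$. The same inequality treats $p=2$ and $p=3$ together.
\end{itemize}

Some ideas are borrowed, and are proved here in the form we need. Lemma \ref{lem: one} is known over $\bP^1$ by \cite[Corollary 4.2]{KU}, and over an elliptic base it is the core of the proof of \cite[Theorem 3.1]{BaM}. From that proof we take the sheaf $\cM$ and the closing degree count, and we replace its three cohomological cases by one direct image. Steps (i) and (ii) in Lemma \ref{lem: wild} are Raynaud's lemmas on jumping values (see \cite[Section 3]{CL}), and in the range where we use it, the resulting inequality is a weak form of \cite[Lemma 2.4]{KU}. Adding opposite paracanonical divisors, as in Proposition \ref{prop: K2}, is a standard device (see \cite{EL}). So are the Zeuthen--Segre count and the use of the Hasse invariant to prove isotriviality, both in Lemma \ref{lem: hasse}.

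\section{Preliminaries}

We use the following conventions:
\begin{itemize}
\item $X$ is a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$, and $p_i(X)=h^0(X,\omega_X^{\otimes i})$.
\item $q=\dim\Alb(X)$. Thus $b_1(X)=2q$ and $q\leq h^1(X,\cO_X)$.
\item A \emph{fibration} is a morphism $f\colon X\to B$ to a smooth projective curve with $f_*\cO_X=\cO_B$. A \emph{genus $1$ fibration} is a relatively minimal elliptic or quasi-elliptic fibration.
\end{itemize}
Noether's formula reads
\begin{equation}\label{eq: N}\tag{N}
12\chi(\cO_X)=K_X^2+c_2(X),\qquad c_2(X)=2-4q+b_2(X).
\end{equation}

From the classification of surfaces \cite{Mum,BM2,BM3} we need the following facts about a minimal $X$ with $p_1(X)>0$. The divisor $K_X$ is nef. If $K_X\sim 0$, then $\chi(\cO_X)=0$ if and only if $X$ is Abelian ($q=2$) or (quasi-)bielliptic ($q=1$). If $K_X\not\sim 0$ and $K_X^2=0$, then $X$ has a genus $1$ fibration.

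Let $f\colon X\to B$ be a genus $1$ fibration. If $p\geq 5$, its general fiber is smooth. Write the fiber over $b\in B$ as $m_bF_b$, where $m_b$ is its multiplicity. By Kodaira's list, $F_b$ has a component of multiplicity one, and it is either a smooth curve of genus $1$ or supported on rational curves. Write $R^1f_*\cO_X=\cL\oplus\cT$ with $\cL$ invertible and $\cT$ torsion, and let $t_b$ be the length of $\cT_b$. The fiber over $b$ is \emph{tame} if $t_b=0$ and \emph{wild} otherwise. With $\cD=\cL^{-1}\otimes\omega_B$, the canonical bundle formula \cite[Theorem 2]{BM2} is
\begin{equation}\label{eq: C}\tag{C}
\omega_X\cong f^*\cD\otimes\cO_X\Big(\sum_b a_bF_b\Big),\qquad
\deg\cD=2g(B)-2+\chi(\cO_X)+\sum_b t_b,
\end{equation}
where $0\leq a_b<m_b$, and $a_b=m_b-1$ for tame fibers. A rational function on $X$ with only vertical poles comes from $B$, so
\begin{equation}\label{eq: P}\tag{P}
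p_i(X)=h^0\Big(B,\ \cD^{\otimes i}\Big(\sum_b\lfloor ia_b/m_b\rfloor\, b\Big)\Big).
\end{equation}
Finally, let $\nu_b$ be the order of $\cO_{F_b}(F_b)$. By \cite[Proposition 4]{BM2} and \cite[Proposition 6.3.5]{Ray},
\begin{equation}\label{eq: W}\tag{W}
m_b=\nu_b\,p^{\gamma_b}\ \text{ for some }\gamma_b\geq0,\qquad\text{and}\qquad \gamma_b=0\iff t_b=0.
\end{equation}
We drop the index $b$ when only one fiber is under discussion.

\section{Multiple fibers of genus $1$ fibrations}

In this section, $f\colon X\to B$ is a genus $1$ fibration. We prove the three lemmas on which Theorem \ref{thm: main} rests.

\begin{lemma}\label{lem: one}
Assume that $\chi(\cO_X)=0$ and that there is a morphism $\varphi\colon X\to A$ to an Abelian variety which is non-constant on some fiber of $f$. Then:
\begin{enumerate}
\item Every $F_b$ is a smooth curve of genus $1$ on which $\varphi$ is non-constant.
\item If $mF$ is the only multiple fiber of $f$, then $\nu=1$.
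\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of an ample divisor on $A$ has the same degree on all fibers, so no fiber is contracted. Since $\varphi$ contracts rational curves, (1) follows.

For (2), note that $\varphi^*\colon\Pic^0(A)\to\Pic^0(F)$ is non-zero by (1), hence surjective. So there is a numerically trivial invertible sheaf $\cM$ on $X$ such that $\cN=\cM(F)$ is trivial on $F$. By Riemann--Roch, $\chi(\cN)=\chi(\cO_X)=0$.

Suppose that $\cN$ is non-trivial on the generic fiber. It has degree $0$ there, hence no cohomology. Thus $f_*\cN=0$, and $R^1f_*\cN$ is a torsion sheaf of length $-\chi(\cN)=0$. This is impossible: as $R^2f_*=0$, the sheaf $R^1f_*\cN$ surjects onto $H^1(F,\cN|_F)\cong k$.

Hence $\cN$ and $\cM$ are trivial on the generic fiber. By (1), $\cM\cong\cO_X(cF+f^*Z)$ for an integer $c$ and a divisor $Z$ on $B$. Numerical triviality gives $c=-m\deg Z$, so $\cM$ is a pullback from $B$. Therefore $\cO_F(F)\cong\cN|_F\cong\cO_F$.
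\end{proof}

The next lemma supplies such a morphism $\varphi$ over an elliptic base.

\begin{lemma}\label{lem: hasse}
Assume that $p\geq5$, $g(B)=1$, $R^1f_*\cO_X\cong\cO_B$, and that $f$ has exactly one multiple fiber. Then there is a morphism from $X$ to an elliptic curve which is non-constant on the general fiber of $f$.
\end{lemma}

\begin{proof}
Let $U\subset B$ be the complement of the image of the multiple fiber. A principal divisor supported at one point is zero, so $\cO(U)^\times=k^\times$.

We first check that $f$ is smooth over $U$. By \eqref{eq: C}, $\chi(\cO_X)=K_X^2=0$, so $c_2(X)=0$. If $\eta$ is a non-zero regular $1$-form on $B$, then $f^*\eta$ vanishes exactly where $f$ is not smooth. The divisorial part $D$ of its zero scheme is vertical, as $p\geq5$. The induced section of $\Omega^1_X(-D)$ has finitely many zeros, and their number, with multiplicities, is
\[
c_2(X)-K_X\cdot D+D^2=D^2.
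\]
By Zariski's lemma, $D^2\leq 0$, with equality only if $D$ is a rational combination of fibers. So the non-smooth locus of $f$ is a union of whole fibers. Every fiber over $U$ has a reduced component, hence is smooth.

The Jacobian $J=\Pic^0_{X_U/U}$ is therefore an elliptic curve over $U$. Its Lie algebra $R^1f_*\cO_X|_U$ is trivial and $p\geq 5$, so $J$ has a global equation \cite[Section 2.2]{KM}
\[
y^2=x^3+\alpha x+\beta,\qquad \alpha,\beta\in\cO(U),\qquad \Delta=4\alpha^3+27\beta^2\in\cO(U)^\times=k^\times.
\]

Let $\xi$ be a global generator of $R^1f_*\cO_X$. Frobenius sends $\xi$ to $\lambda\xi$ with $\lambda\in H^0(B,\cO_B)=k$, and $\xi$ generates $H^1(F_u,\cO_{F_u})$ for every $u\in U$. Thus the curves $F_u\cong J_u$ are all ordinary (if $\lambda\neq0$) or all supersingular (if $\lambda=0$). Both kinds of elliptic curves exist over $k$, so the function $j=1728\cdot4\alpha^3/\Delta$ on $U$ omits some value $j_0\in k$. Then $j-j_0$ is a unit, hence constant. It follows that $\alpha$ and $\beta$ are constant, so $J\cong E\times U$ for an elliptic curve $E$.

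Choose an invertible sheaf $\mathcal H$ on $X$ of degree $d>0$ on the fibers. Sending $z\in F_u$ to $\cO_{F_u}(dz)\otimes\mathcal H^{-1}|_{F_u}$ defines a morphism $X_U\to J$ which is finite on each fiber. Its composition with $J\to E$ extends to $X$, as does every rational map from a smooth variety to an Abelian variety.
\end{proof}

The last lemma is local on $B$. It bounds how far $a$ can fall below its tame value $m-1$.

\begin{lemma}\label{lem: wild}
Let $mF$ be a multiple fiber of $f$ with $F$ smooth. Then
\[
m-1-a\ \leq\ \sum_{r=0}^{t-1}\min\Big(\nu p^{r},\ \frac mp\Big).
\]
\end{lemma}

\begin{proof}
For $n\geq1$, let $o_n$ be the order of $\cO_{nF}(F)$. Then $o_1=\nu$ and $o_n\mid o_{n+1}\mid m$. Put $h_n=h^1(\cO_{nF})=h^0(\omega_{nF})$ and $h_0=0$. Call $n$ a \emph{jump} if $\omega_{nF}\cong\cO_{nF}((a+n)F)$ is trivial, that is, if $o_n\mid a+n$.

\smallskip
(i) \emph{We have $h_n\geq h_{n-1}$, with strict inequality if and only if $n$ is a jump.}

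Indeed, $H^0(\omega_{(n-1)F})$ is the space of sections of $\omega_{nF}$ that vanish on $F$. Since $\omega_{nF}|_F$ has degree $0$, any other section vanishes nowhere.

\smallskip
(ii) \emph{For $n\geq2$ we have $o_n\mid p\,o_{n-1}$, and $o_n=o_{n-1}$ unless $n$ is a jump.}

An invertible sheaf on $nF$ that is trivial on $(n-1)F$ is given by a cocycle $1+x_{ij}$, where $(x_{ij})$ is an additive cocycle vanishing on $(n-1)F$. Its $p$-th power is trivial, since $x_{ij}^2=0$. If $n$ is not a jump, then the surjection $H^1(\cO_{nF})\to H^1(\cO_{(n-1)F})$ is bijective by (i), so $x_{ij}=y_i-y_j$ for local sections $y_i$ of $\cO_{nF}$. The $y_i|_F$ glue to a constant, which we subtract from each $y_i$. Then $y_jx_{ij}=0$, so $1+x_{ij}=(1+y_i)/(1+y_j)$ and the sheaf itself is trivial. Applying this to $\cO_{nF}(o_{n-1}F)$ proves (ii).

\smallskip
If $n$ is a jump, then the next jump is at most $n+o_n$. Otherwise, (ii) would give $o_{n+o_n}=o_n$, which divides $a+n+o_n$, and $n+o_n$ would be a jump after all.

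Now $1$ is a jump because $\omega_F$ is trivial, and $m-a$ is a jump because $o_{m-a}\mid m$. Let $1=n_0<\dots<n_s=m-a$ be all the jumps up to $m-a$. By (i) and base change,
\[
s+1\leq h_m=\dim_k\big(R^1f_*\cO_X\otimes k(b)\big)\leq t+1.
\]
For $r<s$, we have $o_{n_r}\leq\nu p^r$ by (ii). Also $o_{n_r}\leq a+n_r<m$ and $\nu\mid o_{n_r}\mid m$, so $o_{n_r}\leq m/p$ by \eqref{eq: W}. Summing the inequalities $n_{r+1}-n_r\leq o_{n_r}$ over $r<s$ gives the lemma.
\end{proof}

\section{Surfaces with $p_1(X)=p_2(X)=1$}

We first rule out surfaces of general type.

\begin{proposition}\label{prop: K2}
Let $X$ be minimal with $h^1(X,\cO_X)=2$ and $p_1(X)=p_2(X)=1$. Then $X$ has no fibration over a curve of genus at least $2$, its Albanese map is surjective, $q\geq1$, and $K_X^2=0$.
\end{proposition}

\begin{proof}
Note that $\chi(\cO_X)=0$. Suppose that $\pi\colon X\to C$ is a fibration with $g(C)\geq2$. For every non-trivial $P\in\Pic^0(C)$ we have $h^0(\pi^*P)=\chi(\pi^*P)=0$, so
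\[
h^0(\omega_X\otimes\pi^*P^{-1})=h^2(\pi^*P)=h^1(\pi^*P)\geq h^1(C,P)>0.
\]
Choose $D_P\in|\omega_X\otimes\pi^*P^{-1}|$. These infinitely many divisors are distinct, as $\pi^*$ is injective on $\Pic(C)$. But $D_P+D_{P^{-1}}$ is the unique member of $|2K_X|$, which has only finitely many effective subdivisors. So $\pi$ does not exist.

By \eqref{eq: N}, we have $0\leq K_X^2=4q-2-b_2(X)$, so $q\in\{1,2\}$. If $q=1$, the Albanese map is surjective, and one of its fibers and an ample divisor give $b_2(X)\geq2$. If $q=2$, the Albanese image is not a curve, for the Stein factorization would be a fibration over a curve of genus at least $2$. So the Albanese map is surjective, and $b_2(X)\geq b_2(\Alb(X))=6$. In both cases, $K_X^2=0$.
\end{proof}

The canonical bundle formula now leaves two possibilities (compare \cite[Section 3]{Fer}).

\begin{proposition}\label{prop: cases}
Let $X$ be as in Proposition \ref{prop: K2}, with $K_X\not\sim0$. Then $X$ has a genus $1$ fibration $f\colon X\to B$ with $K_X\sim\sum_b a_bF_b$, and one of the following holds:
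\begin{enumerate}
\item[(a)] $g(B)=1$, $R^1f_*\cO_X\cong\cO_B$, $f$ has exactly one multiple fiber, this fiber has $\nu=m\geq2$, and $p_4(X)\geq2$.
\item[(b)] $B\cong\bP^1$, $\sum_b t_b=2$, and the Albanese map is non-constant on some fiber of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop: K2}, $f$ exists and $g(B)\leq1$. By \eqref{eq: P}, $h^0(\cD)=1$ and $h^0(\cD^{\otimes2})\leq1$. The latter gives $\deg\cD\leq0$ by Riemann--Roch, so $\cD\cong\cO_B$. By \eqref{eq: C}, $K_X\sim\sum a_bF_b$ and $\sum t_b=2-2g(B)$.

If $g(B)=1$, then $\cT=0$ and $\cL\cong\omega_B\cong\cO_B$. Each multiple fiber is tame, so it has $\nu=m$ and $a=m-1\geq m/2$. If there are $r$ of them, then \eqref{eq: P} gives $p_2(X)\geq r$ and $p_4(X)\geq2r$. Since $K_X\not\sim0$, we get $r=1$, and (a) holds.

If $B\cong\bP^1$, a morphism to an Abelian variety that contracts all fibers factors through $\bP^1$, hence is constant. Since $q\geq1$, (b) holds.
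\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: betti}]
Abelian surfaces have the stated birational invariants. Conversely, let $X$ be minimal with $q=2$ and $p_1(X)=p_2(X)=1$. By \eqref{eq: N}, $12\chi(\cO_X)\geq-6$, while $\chi(\cO_X)=2-h^1(X,\cO_X)\leq0$. So $h^1(X,\cO_X)=2$, and $X\to A=\Alb(X)$ is generically finite by Proposition \ref{prop: K2}.

Suppose that $K_X\not\sim0$. Case (a) of Proposition \ref{prop: cases} contradicts Lemma \ref{lem: one}. In Case (b), a fiber maps onto a translate of an elliptic curve $E\subset A$. The surjection $X\to A/E$ contracts this fiber, hence all fibers, and so factors through $\bP^1$, which is absurd. Thus $K_X\sim0$, and $X$ is Abelian.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

It remains to apply the lemmas of Section 3 to the two cases of Proposition \ref{prop: cases}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
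A surface $S$ as in (1) has $\chi(\cO_S)=0$ and all plurigenera equal to $1$, so $h^1(S,\cO_S)=2$. These are birational invariants, so (1) implies (2).

Assume (2). We may take $X$ minimal. Since $\chi(\cO_X)=0$, it suffices to show that $K_X\sim0$. Suppose not, and let $f\colon X\to B$ be as in Proposition \ref{prop: cases}.

\smallskip
\emph{Case \textup{(a)}.} Since $p_4(X)\geq2$, we have $N<4$, that is, $p\geq5$. By Lemmas \ref{lem: hasse} and \ref{lem: one}, the multiple fiber has $\nu=1$. This contradicts $\nu=m\geq2$.

\smallskip
\emph{Case \textup{(b)}.} Lemma \ref{lem: one} applies to the Albanese map, so every $F_b$ is smooth. By \eqref{eq: P},
\[
1=p_N(X)=1+\sum_b\lfloor Na_b/m_b\rfloor,
\]
so $Na_b<m_b$ for all $b$. A tame multiple fiber has $2a_b\geq m_b$, so all multiple fibers are wild. As $K_X\not\sim0$, there is a multiple fiber $mF$ with $a\geq1$. It has $t\in\{1,2\}$, and $m\geq p$ by \eqref{eq: W}.

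If $p\geq5$, then Lemma \ref{lem: wild} gives
\[
\frac am\ \geq\ 1-\frac1m-\frac2p\ \geq\ 1-\frac3p\ >\ \frac1N,
\]
a contradiction.

Let $p\leq3$, so that $4a<m$. If $t=1$, then Lemma \ref{lem: wild} gives $m-1-a\leq m/2$, so $m\leq2a+2\leq4a$, a contradiction. If $t=2$, then $mF$ is the only wild fiber, hence the only multiple fiber. By Lemma \ref{lem: one}, $\nu=1$, so $m$ is a power of $p$. Lemma \ref{lem: wild} now gives $m-1-a\leq1+p\leq4$. Thus $4a<m\leq a+5$, which forces $a=1$ and $m\in\{5,6\}$. Neither is a power of $2$ or $3$, and the proof is complete.
\end{proof}

\section{Examples}

The value of $N$ cannot be lowered, by the examples in \cite[Section 6]{BaM}. They are not needed for the proof, but they also show the limits of the lemmas in Section 3.

\begin{example}
For $p\geq3$, the surfaces of \cite[Example 8.1]{KU} have $\chi(\cO_X)=0$ and an elliptic fibration over $\bP^1$ with one multiple fiber. As computed in \cite{BaM}, this fiber has $m=p$, $\nu=1$, $t=2$ and $a=p-3$. So equality holds both in Lemma \ref{lem: wild} and in $a/m\geq1-3/p$. For $p=5$, one gets $p_1(X)=p_2(X)=1$ with $K_X\not\sim0$.
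\end{example}

\begin{example}
For $p\in\{2,3\}$, Baudin and Martin construct elliptic fibrations over an elliptic curve with $R^1f_*\cO_X\cong\cO_B$ whose only multiple fiber is a tame double fiber. These surfaces have $p_1(X)=p_2(X)=p_3(X)=1$ and $\nu=2$. By Lemma \ref{lem: one}, every morphism from them to an Abelian variety contracts all fibers. So the hypothesis $p\geq5$ in Lemma \ref{lem: hasse} is necessary.
\end{example}

\end{document}
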